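\documentclass[11pt,twoside]{article}

\usepackage{amsfonts,amsmath,amssymb,latexsym}
\newtheorem{satz}{Theorem}
\newtheorem{theorem}[satz]{Theorem}
\newtheorem{proposition}[satz]{Proposition}
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{corollary}[satz]{Corollary}
\newtheorem{remark}[satz]{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.}\ }{\hfill$\Box$\par\medskip}

\def\F{{\mathbb F}}
\def\G{\Gamma}
\def\E{\mathsf{E}}
\def\T{\mathsf{T}}
\def\e{\mathsf{e}}
\def\En{{\mathcal E}}
\def\Cf{{\mathcal C}}
\def\eps{\varepsilon}
\def\tr{{\rm tr\,}}

\title{An inequality for quadrilaterals and the additive energy of multiplicative subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
We bound the number of quadrilaterals with prescribed sides in a subset of $\F_p$ that is invariant under a multiplicative subgroup $\G$.
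Together with the eigenvalue method, this gives a self--improving estimate for the additive energy of invariant sets.
We deduce that, up to logarithms, $\E(\G)\ll|\G|^{73/30}$ for $|\G|\le\sqrt p$ and $\E(\G)\ll|\G|^{175/72}$ for $|\G|\le p^{12/25}$.
For every $\eps>0$ we also get $\E(\G)\ll_\eps|\G|^{17/7+\eps}$ when $|\G|\le p^{c(\eps)}$.
All these exponents are below the previous ones, $49/20$ and $22/9$.
}

\section{Introduction}
\label{sec:introduction}

The additive energy $\E(A)$ of a set $A$ is the number of solutions of $a_1+a_2=a_3+a_4$ in $A$.
One way to bound it is to join two elements of $A$ whenever their difference is popular, and to study the triangles of the resulting graph.
Large energy forces many triangles.
An incidence theorem then says that these triangles have few shapes and that a typical shape has few translates inside $A$.
This is the eigenvalue method of Shkredov \cite{S_ineq}; see also \cite{SS}.

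Here we count quadrilaterals, and we compare three translates of a quadrilateral at a time.
Three translates of a diagonal with difference $z$ form a triple in $A\cap(A-z)$.
If $A$ is invariant under a multiplicative subgroup $\G$, then every such set comes with its dilates by $\G$, and the Szemer\'edi--Trotter theorem shows that these dilates share few triples up to translation.
In its simplest form the resulting inequality reads
\begin{equation}\label{f:intro}
    |\{(a,c,b,b')\in Q^4 : a-b,\ c-b,\ a-b',\ c-b'\in D\}|
    \lesssim \E(D)+\left(\frac{\E^2(D)\,\E^2(Q)}{|\G|}\right)^{1/3}.
\end{equation}
Here $Q\subseteq\F_p$ is $\G$--invariant, $|Q|\le\sqrt p$, the set $D$ is arbitrary, and $\lesssim$ hides logarithmic factors.
The gain comes from a version of (\ref{f:intro}) in which each copy of $\E(Q)$ is replaced by the energy of a well chosen family of diagonals.

We recall what is known about the energy of subgroups.
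Heath--Brown and Konyagin \cite{HK} proved by Stepanov's method that $\E(\G)\ll|\G|^{5/2}$ for $|\G|\ll p^{2/3}$.
Konyagin asked whether the exponent can be lowered, and \cite{S_ineq} contains the following answer.

\begin{theorem}\label{t:old}
    If $\G\subseteq\F_p^*$ is a multiplicative subgroup with $|\G|\ll p^{3/5}\log^{-6/5}p$, then
    $$
        \E(\G)\ll|\G|^{22/9}\log^{2/3}|\G|\,.
    $$
\end{theorem}

The later paper of Murphy, Rudnev, Shkredov and Shteinikov \cite{MRSS} proves $\E(\G)\lesssim|\G|^{49/20}$ for $|\G|\le\sqrt p$ and lists this larger exponent as the record.
Olmezov, Semchankau and Shkredov \cite{OSS} obtained $22/9$ for real sets with $|AA|\ll|A|$.
The proof of Theorem \ref{t:old} rests on an estimate for linear equations in three invariant sets.
That estimate now follows from the Szemer\'edi--Trotter theorem in positive characteristic, due to Lewko \cite{Lewko} and, independently, to Miao and Xie \cite{MX}.
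So we regard $22/9$ as the exponent to beat.
Our main result is the following.

\begin{theorem}\label{t:main}
    Let $p$ be a prime and let $\G\subseteq\F_p^*$ be a multiplicative subgroup with $|\G|\le\sqrt p$. Then
    \begin{equation}\label{f:main1}
        \E(\G)\lesssim|\G|^{175/72}+|\G|^{5/2}p^{-1/30}\,.
    \end{equation}
    In particular $\E(\G)\lesssim|\G|^{73/30}$, and $\E(\G)\lesssim|\G|^{175/72}$ if $|\G|\le p^{12/25}$.
    Further, if $j\ge2$ is an integer and $|\G|\le p^{1/(j+1)}$, then
    \begin{equation}\label{f:main2}
        \E(\G)\lesssim_j|\G|^{\frac{17}{7}+\frac{1}{63\cdot8^{j}}}\,.
    \end{equation}
\end{theorem}

Numerically,
$$
    \tfrac{22}{9}\approx2.4444\,,\qquad \tfrac{73}{30}\approx2.4333\,,\qquad
    \tfrac{175}{72}\approx2.4306\,,\qquad \tfrac{17}{7}\approx2.4286\,.
$$
One expects that $\E(\G)\ll_\eps|\G|^{2+\eps}$ for $|\G|\le\sqrt p$.
We do not prove this, nor do we reach the exponent $7/3$ discussed in \cite{MRSS}.
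We also make no improvement for subgroups larger than $\sqrt p$, or for convex sets, the other family treated in \cite{S_ineq}.
For recent work on convex sets see \cite{Bloom,CDW}.

Section \ref{sec:definitions} fixes the notation, and section \ref{sec:preliminaries} collects standard consequences of the incidence theorem.
The inequality for quadrilaterals, which as far as we know is new, is proved in section \ref{sec:quadrilaterals}.
In section \ref{sec:eigenvalues} we use eigenvalues to control the two diagonals.
Section \ref{sec:applications} combines these tools into a recursion, from which Theorem \ref{t:main} and two corollaries follow.
The only outside result needed for Theorem \ref{t:main} is Theorem \ref{t:ST} below.

\section{Definitions}
\label{sec:definitions}

Throughout, $p$ is a prime, $\G\subseteq\F_p^*$ is a multiplicative subgroup and $t=|\G|$.
We assume $t\ge8$, since Theorem \ref{t:main} is trivial for bounded $t$.
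A set and its characteristic function are denoted by the same letter.
For a nonempty $A\subseteq\F_p$ put
$$
    (A\circ A)(x)=|\{(a,b)\in A^2:a-b=x\}|\,,\qquad \Cf_3(A)(u,v)=|A\cap(A-u)\cap(A-v)|\,,
$$
and
$$
    \E(A)=\sum_x(A\circ A)^2(x)\,,\qquad \E_3(A)=\sum_x(A\circ A)^3(x)\,,\qquad \e(A)=\frac{\E(A)}{|A|^3}\,.
$$
Counting the pairs of triples in $A$ that differ by a translation in two ways, we get
\begin{equation}\label{f:C3}
    \sum_{u,v}\Cf_3(A)(u,v)^2=\E_3(A)\,.
\end{equation}

A set $X\subseteq\F_p$ is {\it invariant} if $\gamma X=X$ for all $\gamma\in\G$.
Sets of pairs and matrices are called invariant if they are preserved by all the maps $(a,c)\mapsto(\gamma a,\gamma c)$.
The letter $Q$ always denotes a nonempty invariant subset of $\F_p^*$. We write
$$
    N=|Q|\,,\qquad \psi=Q\circ Q\,,\qquad D_\Delta=\{x:\Delta\le\psi(x)<2\Delta\}\,,\quad\Delta=1,2,4,\dots
$$
Thus $N\ge t$.
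There are $O(\log N)$ nonempty sets $D_\Delta$, and each of them is invariant and symmetric about zero.

For a set of pairs $P\subseteq Q\times Q$ put
$$
    P_z=\{c:(c+z,c)\in P\}\,,\qquad \partial P=\{z:P_z\ne\emptyset\}\,,\qquad \En(P)=\sum_z|P_z|^2\,.
$$
For instance, $\En(Q\times Q)=\E(Q)$.
If $P$ is invariant, then $P_{\gamma z}=\gamma P_z$ and $\partial P$ is invariant.
We call a nonempty $P$ {\it regular} if the sizes of its nonempty fibres $P_z$ differ by a factor of at most two.
In that case
\begin{equation}\label{f:regular}
    \En(P)\le 2|P|^2/|\partial P|\,.
\end{equation}
Sorting the pairs $(a,c)\in P$ by the dyadic size of $P_{a-c}$ splits any $P$ into $O(\log N)$ regular parts.
The parts are invariant if $P$ is invariant, and symmetric if $P$ is symmetric.

The symbols $\ll,\gg$ hide absolute constants.
In statements about $Q$, the notation $X\lesssim Y$ means $X\ll Y\log^{C}N$ with an absolute constant $C$.
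In statements about $\G$ the logarithm is that of $t$.
A subscript $j$ allows the constants to depend on $j$.

\section{Preliminaries}
\label{sec:preliminaries}

We use the following result of Lewko \cite[Theorem 1]{Lewko}; see also \cite{MX}.

\begin{theorem}\label{t:ST}
    In a plane over a field of characteristic $p>0$, any $m$ points and $n$ lines determine at most
    $3(mn)^{2/3}+m+n+2mn/p$ incidences.
\end{theorem}

The other results of this section are derived from it by well--known arguments (compare \cite{SV,S_ineq,MRSS}).
We include the proofs in order to keep track of the terms that involve $p$.

\begin{lemma}\label{l:three}
    Let $X,Y,Z\subseteq\F_p$ be nonempty, and suppose that $Y$ is invariant and $Y\ne\{0\}$.
    Then the number $\sigma$ of solutions of $x+y+z=0$ in $X\times Y\times Z$ satisfies
    $$
        \sigma\ll t^{-1/3}(|X||Y||Z|)^{2/3}+|X||Y||Z|/p\,.
    $$
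\end{lemma}
\begin{proof}
The points of $X\times Y$ and the $t|Z|$ lines $x+\gamma y+z=0$, where $\gamma\in\G$ and $z\in Z$, determine $t\sigma$ incidences.
By Theorem \ref{t:ST},
$$
    \sigma\ll t^{-1/3}(|X||Y||Z|)^{2/3}+|X||Y||Z|/p+|X||Y|/t+|Z|\,.
$$
Also $\sigma$ is at most each of $|X||Y|$, $|X||Z|$, $|Y||Z|$.
If $\sigma\ll|X||Y|/t$, then $\sigma^3\ll t^{-1}|X||Y|\cdot|X||Z|\cdot|Y||Z|$.
If $\sigma\ll|Z|$, then $\sigma^3\ll|Z|^2|X||Y|\le t^{-1}(|X||Y||Z|)^2$, because $|Y|\ge t$.
In both cases the required bound holds.
\end{proof}

\begin{corollary}\label{c:E3}
    We have $\E_3(Q)\lesssim N^4/t+N^6/p^2$.
    In particular, $\E_3(Q)\lesssim N^4/t$ if $N\le pt^{-1/2}$.
\end{corollary}
\begin{proof}
For a nonempty $D_\Delta$, Lemma \ref{l:three} gives
$$
    \Delta|D_\Delta|\ll t^{-1/3}N^{4/3}|D_\Delta|^{2/3}+N^2|D_\Delta|/p\,.
$$
So either $\Delta^3|D_\Delta|\ll N^4/t$, or $\Delta\ll N^2/p$.
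In the second case $\Delta^3|D_\Delta|\le\Delta^2N^2\ll N^6/p^2$.
Now sum over $\Delta$.
\end{proof}

\begin{lemma}\label{l:triangles}
    Let $N\le pt^{-1/2}$, let $Z_1,Z_2,Z_3\subseteq\F_p$ be nonempty invariant sets, and put $R=|Z_1||Z_2||Z_3|/N^3$.
    Let $\theta N^3$ be the number of $(a,b,c)\in Q^3$ with $a-b\in Z_1$, $b-c\in Z_2$, $c-a\in Z_3$.
    Then
    \begin{equation}\label{f:triangles1}
        \theta\lesssim\left(\frac{R}{t^2}\right)^{1/3}+\left(\frac{RN}{tp}\right)^{1/2}.
    \end{equation}
    If $Nt\le p$, then
    \begin{equation}\label{f:triangles2}
        \theta\lesssim(R/t^2)^{1/3}\,.
    \end{equation}
\end{lemma}
\begin{proof}
If all three sets equal $\{0\}$, then $\theta=N^{-2}\le N^{-1}t^{-2/3}=(R/t^2)^{1/3}$.
Otherwise, by Lemma \ref{l:three}, the number of solutions of $z_1+z_2+z_3=0$ with $z_i\in Z_i$ is
$$
    \sigma\ll t^{-1/3}R^{2/3}N^2+RN^3/p\,.
$$
Group the triples $(a,b,c)$ into translation classes.
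By (\ref{f:C3}) and the Cauchy--Schwarz inequality, $\theta N^3\le(\sigma\E_3(Q))^{1/2}$.
Corollary \ref{c:E3} now gives (\ref{f:triangles1}).

If $Nt\le p$, the last term of (\ref{f:triangles1}) is at most $(R/t^2)^{1/2}$.
This proves (\ref{f:triangles2}) for $R\le t^2$.
For $R>t^2$ it is trivial, because $\theta\le1$.
\end{proof}

The last lemma concerns an arbitrary set $B\subseteq\F_p$.
Let $\mathcal T(B)$ be the number of ordered collinear triples of distinct points in $B\times B$.
Over the reals the bound below is due to Elekes and Ruzsa \cite{ER}.

\begin{lemma}\label{l:collinear}
    If $1\le|B|\le\sqrt p$, then $\mathcal T(B)\ll|B|^4\log(2|B|)$.
\end{lemma}
\begin{proof}
For $2\le h\le|B|$, let $n_h$ be the number of lines containing at least $h$ points of $B\times B$.
Since $|B|^2\le p$, Theorem \ref{t:ST} gives
$$
    hn_h\ll(|B|^2n_h)^{2/3}+|B|^2+n_h\,.
$$
Hence $n_h\ll|B|^4/h^3+|B|^2/h\ll|B|^4/h^3$ once $h$ exceeds an absolute constant.
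For smaller $h$ the same bound follows from $n_h\le|B|^4$.
Sum $(2h)^3n_h$ over the powers of two.
\end{proof}

\section{Quadrilaterals and their translates}
\label{sec:quadrilaterals}

Let $\Omega=\{(u,v)\in\F_p^*\times\F_p^*:u\ne v\}$.
For $P\subseteq Q\times Q$ and $(u,v)\in\Omega$ put
$$
    F_P(u,v)=\sum_z\Cf_3(P_z)(u,v)\,.
$$
This is the number of pairs $(a,c)\in P$ whose translates $(a+u,c+u)$ and $(a+v,c+v)$ also lie in $P$.
The point of the next lemma is that Lemma \ref{l:collinear} can be applied to the fibres $P_z$, although they are not invariant.

\begin{lemma}\label{l:key}
    Let $N\le\sqrt p$ and let $P\subseteq Q\times Q$ be invariant. Then
    $$
        \sum_{(u,v)\in\Omega}F_P(u,v)^2\ll\frac{\En^2(P)\log N}{t}\,.
    $$
\end{lemma}
\begin{proof}
All norms in this proof are those of $\ell^2(\Omega)$.
Let $X\subseteq\partial P$ be an orbit of $\G$, so that $X$ is a coset or $X=\{0\}$.
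Fix $z\in X$ and put $B=P_z$ and $C=\Cf_3(B)$.
Since $P_{\gamma z}=\gamma B$, the contribution of $X$ to $F_P$ is
$$
    F_X(u,v)=\frac{|X|}{t}\sum_{\gamma\in\G}C(\gamma u,\gamma v)\,.
$$
The set $\Omega$ is invariant, and therefore
$$
    \|F_X\|^2=\frac{|X|^2}{t}\sum_{\gamma\in\G}\,\sum_{(u,v)\in\Omega}C(u,v)\,C(\gamma u,\gamma v)\,.
$$
The double sum counts the tuples $(\gamma,u,v,c,c')$ for which the three points
$$
    (c,c')\,,\qquad(c+u,c'+\gamma u)\,,\qquad(c+v,c'+\gamma v)
$$
lie in $B\times B$.
These points are distinct and collinear, and they determine the tuple because $u\ne0$.
So the double sum is at most $\mathcal T(B)$, and Lemma \ref{l:collinear} gives
$$
    \|F_X\|\ll\left(\frac{\log N}{t}\right)^{1/2}|X||B|^2=\left(\frac{\log N}{t}\right)^{1/2}\sum_{w\in X}|P_w|^2\,.
$$
Sum over the orbits $X$ and apply the triangle inequality.
\end{proof}

We can now prove the general form of (\ref{f:intro}), which is the case $P=P'=Q\times Q$.

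\begin{proposition}\label{p:quad}
    Let $N\le\sqrt p$, let $P,P'\subseteq Q\times Q$ be invariant, and let $D\subseteq\F_p$ be any set.
    Let $\mathcal F$ be the family of quadruples $(a,c,b,b')$ such that
    $$
        (a,c)\in P\,,\qquad(b,b')\in P'\,,\qquad a-b,\ c-b,\ a-b',\ c-b'\in D\,,
    $$
    and put $S=\sum_{z\in\partial P'}(D\circ D)^2(z)$. Then
    \begin{equation}\label{f:quad}
        |\mathcal F|\ll S+\left(\frac{S^2\,\En(P)\,\En(P')\log N}{t}\right)^{1/3}.
    \end{equation}
\end{proposition}
\begin{proof}
Call $(a-b',\,a-b,\,c-b',\,c-b)$ the shape of a quadruple.
Two quadruples have the same shape exactly when they differ by a translation.
The shape $(d_1,d_2,d_3,d_4)$ of a member of $\mathcal F$ lies in $D^4$ and satisfies
$$
    d_1-d_2=d_3-d_4=b-b'\in\partial P'\,.
$$
So at most $S$ shapes occur.
Let $m(s)$ be the number of members of $\mathcal F$ with shape $s$.

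An ordered triple of distinct members with a common shape consists of a quadruple $(a,c,b,b')$ and its translates by $u$ and by $v$, for some $(u,v)\in\Omega$.
Given $(u,v)$, there are at most $F_P(u,v)$ choices for $(a,c)$ and at most $F_{P'}(u,v)$ choices for $(b,b')$.
By the Cauchy--Schwarz inequality and Lemma \ref{l:key},
$$
    \sum_sm(s)(m(s)-1)(m(s)-2)\le\sum_{(u,v)\in\Omega}F_P(u,v)F_{P'}(u,v)\ll\frac{\En(P)\En(P')\log N}{t}\,.
$$
The shapes with $m(s)\le2$ contribute at most $2S$ to $|\mathcal F|=\sum_sm(s)$.
For the others, $m(s)^3\ll m(s)(m(s)-1)(m(s)-2)$, and H\"older's inequality gives (\ref{f:quad}).
\end{proof}

\section{Eigenvalues of some matrices}
\label{sec:eigenvalues}

The matrix $\T(x,y)=\psi(x-y)$, $x,y\in Q$, is nonnegative definite, because
\begin{equation}\label{f:gram}
    \psi(x-y)=\sum_sQ(x+s)Q(y+s)\,.
\end{equation}
Its entries sum to $\E(Q)$, so its largest eigenvalue is at least $\E(Q)/N$.
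The first proposition is the argument behind Theorem \ref{t:old}, carried out for an arbitrary invariant set.
It will be the starting point of our recursion.

\begin{proposition}\label{p:base}
    If $N\le pt^{-1/2}$, then
    $$
        \e(Q)\lesssim t^{-5/9}+\left(\frac{N}{tp}\right)^{1/3}.
    $$
\end{proposition}
\begin{proof}
Put $e=\e(Q)$. Then
$$
    e^3N^6\le\tr\T^3=\sum_{a,b,c\in Q}\psi(a-b)\psi(b-c)\psi(c-a)\,.
$$
Split each factor according to the sets $D_\Delta$ and apply (\ref{f:triangles1}).
For every $\Delta$ we have $\Delta^3|D_\Delta|/N\lesssim N^3/t$ by Corollary \ref{c:E3}, and $\Delta^2|D_\Delta|/N\le eN^2$.
Hence
$$
    e^3N^6\lesssim N^3\cdot t^{-2/3}\cdot\frac{N^3}{t}+N^3\left(\frac{N}{tp}\right)^{1/2}(eN^2)^{3/2}\,.
$$
That is, $e^3\lesssim t^{-5/3}+e^{3/2}(N/(tp))^{1/2}$, and the result follows.
\end{proof}

The next lemma chooses the sides of our quadrilaterals, and its part (b) will control the second diagonal.
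That part is a variant for sets of pairs of the inequality $\E(\G)\lesssim|\G|^{4/3}|\G\pm\G|^{2/3}$ from \cite{S_ineq}.

\begin{lemma}\label{l:core}
    Let $Nt\le p$ and $e=\e(Q)\ge2/N$.
    Then there are nonempty invariant sets $D\subseteq(Q-Q)\setminus\{0\}$ and $Q'\subseteq Q$ and a number $\delta>0$ with the following properties, where $\rho=|D|/N$.
    \begin{enumerate}
    \item[{\rm(a)}] At least $\delta N^2/2$ pairs $(a,b)\in Q\times Q'$ satisfy $a-b\in D$, and $\delta^2\gtrsim e\rho$.
    \item[{\rm(b)}] Every invariant $P\subseteq Q\times Q'$ satisfies
    $$
        e|P|^2\lesssim\frac{N^4}{t}\left(\frac{|\partial P|}{N}\right)^{2/3}.
    $$
    \item[{\rm(c)}] We have $t^2e^3\lesssim\rho\lesssim t^{-3}e^{-6}$.
    \end{enumerate}
\end{lemma}
\begin{proof}
Since $\psi^2(0)=N^2\le\E(Q)/2$, there is a $\Delta_0$ such that $D=D_{\Delta_0}\setminus\{0\}$ satisfies $\Delta_0^2|D|\gtrsim\E(Q)$.
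Define $\delta$ by $\delta N^2=\sum_{s\in D}\psi(s)$.
Then
$$
    \delta^2N^4\ge\Delta_0^2|D|^2\gtrsim\E(Q)|D|=e\rho N^4\,.
$$
For $b\in Q$ put $d(b)=|\{s\in D:b+s\in Q\}|$, so that $\sum_bd(b)=\delta N^2$.
The set $Q'=\{b\in Q:d(b)\ge\delta N/2\}$ is invariant, and $\sum_{b\in Q'}d(b)\ge\delta N^2/2$.
This proves (a).

Let $B\subseteq Q'$.
Keeping only the terms with $s\in D$ in (\ref{f:gram}) and using the Cauchy--Schwarz inequality, we get
$$
    \sum_{x,y\in B}\psi(x-y)\ge\frac1{|D|}\Big(\sum_{x\in B}d(x)\Big)^2\ge\frac{\delta^2N}{4\rho}|B|^2\gtrsim eN|B|^2\,.
$$
Apply this to $B_a=\{b:(a,b)\in P\}$ and sum over $a\in Q$.
Since $\sum_a|B_a|^2\ge|P|^2/N$, we obtain
$$
    e|P|^2\lesssim\sum_{a\in Q}\,\sum_{x,y\in B_a}\psi(x-y)\,.
$$
In the last sum $a-x\in\partial P$ and $y-a\in-\partial P$.
Split it according to the set $D_\Delta$ containing $x-y$.
By (\ref{f:triangles2}) and Corollary \ref{c:E3}, it is
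$$
    \lesssim N^3t^{-2/3}\left(\frac{|\partial P|}{N}\right)^{2/3}\max_\Delta\left(\frac{\Delta^3|D_\Delta|}{N}\right)^{1/3}
    \lesssim\frac{N^4}{t}\left(\frac{|\partial P|}{N}\right)^{2/3}.
$$
This proves (b).

Applying (b) to the set of pairs in (a) gives $e^2\rho\lesssim e\delta^2\lesssim\rho^{2/3}/t$, which is the upper bound in (c).
For the lower bound, note that
$$
    eN^3\lesssim\Delta_0^2|D|\le\E_3^{2/3}(Q)\,|D|^{1/3}\lesssim N^3t^{-2/3}\rho^{1/3}\,.
$$
\end{proof}

The first diagonal can be chosen freely, and this allows a stronger estimate.
We apply the eigenvalue method to a general nonnegative definite matrix, which will later be the matrix of common neighbours.

\begin{lemma}\label{l:select}
    Let $Nt\le p$.
    Let $K$ be an invariant, symmetric, nonnegative definite matrix indexed by $Q$, with entries in $\{0,1,\dots,N\}$.
    Suppose that its entries sum to at least $\kappa N^2$, where $\kappa>0$.
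    Then there is a nonempty invariant $P\subseteq Q\times Q$ such that $W=\sum_{(a,c)\in P}K(a,c)^2$ satisfies
    \begin{equation}\label{f:select}
        W\gtrsim\kappa^2N^2\qquad\mbox{and}\qquad W^3\gtrsim\kappa^6N^3t^{2/3}\,\En(P)\,.
    \end{equation}
\end{lemma}
\begin{proof}
Split the support of $K$ according to the dyadic size of $K(a,c)$, and then split each piece into regular parts.
We obtain $M\ll\log^2N$ regular, invariant, symmetric sets $P^{(i)}$, and numbers $y_i>0$ with $y_i\kappa\le K<2y_i\kappa$ on $P^{(i)}$.
Put
$$
    \delta_i=|P^{(i)}|/N^2\,,\qquad\rho_i=|\partial P^{(i)}|/N\,.
$$
Call the index $i$ heavy if $y_i^2\delta_i\ge1/(400M)$.
Write $K=K_1+K_2$, where $K_1$ is the restriction of $K$ to the parts with heavy indices.
Both matrices are symmetric, and the Hilbert--Schmidt norm of $K_2$ satisfies $\|K_2\|_{HS}\le\kappa N/10$.

Testing on the constant vector shows that $K_1$ has an eigenvalue which is at least $9\kappa N/10$.
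Let $\lambda_l$ be the negative eigenvalues of $K_1$, with orthonormal eigenvectors $f_l$.
Since $K$ is nonnegative definite, $|\lambda_l|\le\langle K_2f_l,f_l\rangle$.
Hence $\sum_l\lambda_l^2\le\|K_2\|_{HS}^2$, and so $\sum_l|\lambda_l|^3\le(\kappa N/10)^3$.
Therefore
$$
    \sum_{a,b,c\in Q}K_1(a,b)K_1(b,c)K_1(c,a)=\tr K_1^3\ge\kappa^3N^3/2\,.
$$
By the pigeonhole principle there are heavy indices $i_1,i_2,i_3$, not necessarily distinct, such that $y_{i_1}y_{i_2}y_{i_3}\theta\gtrsim1$.
Here $\theta N^3$ is the number of triples with $(a,b)\in P^{(i_1)}$, $(b,c)\in P^{(i_2)}$ and $(c,a)\in P^{(i_3)}$.
The bound $\theta\le1$, inequality (\ref{f:triangles2}) and heaviness give, respectively,
$$
    \prod_{\nu=1}^3y_{i_\nu}\gtrsim1\,,\qquad
    \prod_{\nu=1}^3y_{i_\nu}^3\rho_{i_\nu}\gtrsim t^2\,,\qquad
    \prod_{\nu=1}^3y_{i_\nu}^2\delta_{i_\nu}\gtrsim1\,.
$$
Multiplying these, we find a heavy index $i$ with $y_i^6\delta_i\rho_i\gtrsim t^{2/3}$.

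Take $P=P^{(i)}$.
Then $W\ge\kappa^2N^2y_i^2\delta_i\gtrsim\kappa^2N^2$.
By (\ref{f:regular}) we have $\En(P)\le2N^3\delta_i^2/\rho_i$, and so
$$
    W^3/\En(P)\ge\tfrac12\kappa^6N^3y_i^6\delta_i\rho_i\gtrsim\kappa^6N^3t^{2/3}\,.
$$
\end{proof}

\section{Applications: multiplicative subgroups}
\label{sec:applications}

The popular differences of an invariant set form another invariant set.
This fact is used in \cite{S_ineq}, and an approximate form of it is the basis of \cite{OSS}.
We show that an invariant set with large energy has a set of popular differences whose normalized energy is much larger still.

\begin{theorem}\label{t:recursion}
    Let $Q\subseteq\F_p^*$ be an invariant set with $|Q|\le\sqrt p$ and $\e(Q)\ge t^{-4/7}$.
    Then there is a nonempty invariant set $D\subseteq\F_p^*$ such that
    \begin{equation}\label{f:recursion}
        |D|\lesssim\frac{|Q|}{t^3\,\e^6(Q)}\qquad\mbox{and}\qquad\e^8(Q)\lesssim t^{-4}\,\e(D)\,.
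    \end{equation}
\end{theorem}
\begin{proof}
Put $e=\e(Q)$.
We have $Nt\le N^2\le p$, and $e\ge2/t\ge2/N$ because $t\ge8$.
Take $D$, $Q'$, $\delta$ and $\rho$ from Lemma \ref{l:core}.
The bound for $|D|$ is contained in part (c) of that lemma.
It implies $|D|\lesssim Nt^{3/7}\le pt^{-4/7}$, so Corollary \ref{c:E3}, applied to $D$, gives
\begin{equation}\label{f:E3D}
    \E_3(D)\lesssim\rho^4N^4/t\,.
\end{equation}

{\it The first diagonal.}
For $a,c\in Q$ let
$$
    K(a,c)=|\{b\in Q':a-b\in D,\ c-b\in D\}|\,.
$$
This is an invariant Gram matrix.
By Lemma \ref{l:core}(a) and the Cauchy--Schwarz inequality, its entries sum to at least $\delta^2N^3/4$.
Lemma \ref{l:select} with $\kappa=\delta^2N/4$ provides an invariant set $P$ with
\begin{equation}\label{f:W}
    W\gtrsim\delta^4N^4\,,\qquad W^3\gtrsim\delta^{12}N^9t^{2/3}\,\En(P)\,.
\end{equation}
Here $W$ is the number of quadruples $(a,c,b,b')$ with $(a,c)\in P$, $b,b'\in Q'$ and $a-b,\ c-b,\ a-b',\ c-b'\in D$.

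{\it The second diagonal.}
Split $Q'\times Q'$ into $O(\log N)$ regular invariant parts.
One of them, say $P'$, contains $(b,b')$ for $\gtrsim W$ of these quadruples.
Put $\rho'=|\partial P'|/N$.
By (\ref{f:regular}) and Lemma \ref{l:core}(b),
\begin{equation}\label{f:P'}
    \En(P')\lesssim\frac{N^3}{te\,(\rho')^{1/3}}\,.
\end{equation}
We have two estimates for the quantity $S$ of Proposition \ref{p:quad}.
The first is trivial, and the second follows from H\"older's inequality and (\ref{f:E3D}):
\begin{equation}\label{f:S}
    S\le\E(D)=\rho^3N^3\e(D)\,,\qquad
    S\le|\partial P'|^{1/3}\E_3^{2/3}(D)\lesssim(\rho')^{1/3}\rho^{8/3}N^3t^{-2/3}\,.
\end{equation}
When we multiply (\ref{f:P'}) by both estimates in (\ref{f:S}), the unknown $\rho'$ cancels:
\begin{equation}\label{f:product}
    S^2\En(P')\lesssim N^9\rho^{17/3}t^{-5/3}e^{-1}\e(D)\,.
\end{equation}

{\it Conclusion.}
By Proposition \ref{p:quad}, either $W\lesssim S$ or $W^3\lesssim S^2\En(P)\En(P')/t$.

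In the first case, (\ref{f:W}) and (\ref{f:S}) give $\delta^4N\lesssim\rho^3\e(D)$.
Recall that $\delta^2\gtrsim e\rho$ and $N\ge t$.
Using the upper bound in Lemma \ref{l:core}(c), we get
$$
    e^2t\lesssim\rho\,\e(D)\lesssim t^{-3}e^{-6}\e(D)\,,
$$
which is (\ref{f:recursion}).

In the second case, (\ref{f:W}) and (\ref{f:product}) give
$$
    \delta^{12}t^{2/3}\lesssim\rho^{17/3}t^{-8/3}e^{-1}\e(D)\,.
$$
Since $\delta^{12}\gtrsim e^6\rho^6$, it follows that $e^7\rho^{1/3}\lesssim t^{-10/3}\e(D)$.
The lower bound in Lemma \ref{l:core}(c) says that $\rho^{1/3}\gtrsim t^{2/3}e$, and we obtain (\ref{f:recursion}) again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We may suppose that $t$ is large, in terms of $j$ in the case of (\ref{f:main2}).
We may also suppose that $e=\e(\G)\ge t^{-4/7}$, for otherwise $\E(\G)\le t^{17/7}$ and both bounds hold.

Apply Theorem \ref{t:recursion} with $Q=\G$.
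Then $|D|\lesssim t^{-2}e^{-6}\le t^{10/7}$, so $|D|\le t^{3/2}\le pt^{-1/2}$ for large $t$.
By Proposition \ref{p:base}, applied to $D$,
$$
    e^8\lesssim t^{-4}\left(t^{-5/9}+\left(\frac{|D|}{tp}\right)^{1/3}\right)\lesssim t^{-41/9}+t^{-5}p^{-1/3}e^{-2}\,.
$$
Hence $e\lesssim t^{-41/72}+t^{-1/2}p^{-1/30}$, which is (\ref{f:main1}).
The last term is at most $t^{-17/30}$ when $p\ge t^2$, and at most $t^{-41/72}$ when $p\ge t^{25/12}$.
This gives the two special cases.

Now let $j\ge2$ and $p\ge t^{j+1}$.
Starting from $Q_0=\G$, we construct invariant sets $Q_i$ with $|Q_i|\le t^{1+i/2}$, and we put $w_i=t^{4/7}\e(Q_i)$.
Suppose that $i<j$ and $w_i\ge1$.
Then $|Q_i|\le t^{(j+1)/2}\le\sqrt p$, so Theorem \ref{t:recursion} applies to $Q_i$.
It gives a set $Q_{i+1}$ with
$$
    |Q_{i+1}|\lesssim_jt^{3/7}|Q_i|\,,\qquad w_i^8\lesssim_jw_{i+1}\,.
$$
For large $t$ the first bound implies $|Q_{i+1}|\le t^{1+(i+1)/2}$, as required.

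If the process stops at an index $i<j$ with $w_i<1$, then $w_0\lesssim_j1$ and we are done.
Otherwise it reaches $Q_j$, and $|Q_j|/p\le t^{-j/2}\le t^{-1}$.
Proposition \ref{p:base} then gives $\e(Q_j)\lesssim_jt^{-5/9}$, that is, $w_j\lesssim_jt^{1/63}$.
Therefore $w_0\lesssim_jt^{8^{-j}/63}$.
Since $\E(\G)=t^{17/7}w_0$, this proves (\ref{f:main2}).
\end{proof}

\begin{remark}
    The field enters the proof only through Theorem \ref{t:ST}.
    So Theorem \ref{t:main} holds for finite multiplicative subgroups of any field of characteristic $p$, under the same restrictions on $|\G|$.
\end{remark}

We record two consequences, obtained by known arguments.
The first improves the exponent $5/9$ in the expansion bound of \cite{S_ineq} when $|\G|\le\sqrt p$.

\begin{corollary}
    If $|\G|\le\sqrt p$, then every $A\subseteq\G$ satisfies $|A+\G|\gtrsim|A||\G|^{17/30}$.
\end{corollary}
\begin{proof}
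For $Q=\G$ the matrix $\T$ is symmetric, has nonnegative entries, and by invariance has all row sums equal to $\E(\G)/t$.
This number is therefore its norm.
So the equation $a+\gamma=a'+\gamma'$, with $a,a'\in A$ and $\gamma,\gamma'\in\G$, has $\langle\T A,A\rangle\le|A|\E(\G)/t$ solutions.
By the Cauchy--Schwarz inequality, $|A+\G|\ge|A|t^3/\E(\G)$.
Now apply Theorem \ref{t:main}.
\end{proof}

\begin{corollary}
    If $|\G|\le p^{12/25}$, then
    $$
        \max_{\xi\in\F_p^*}\Big|\sum_{x\in\G}\exp(2\pi i\xi x/p)\Big|\lesssim\min\big\{p^{1/8}|\G|^{175/288},\ p^{1/12}|\G|^{607/864}\big\}\,.
    $$
\end{corollary}
\begin{proof}
Let $T_k$ be the number of solutions of $x_1+\dots+x_k=y_1+\dots+y_k$ in $\G$, so that $T_2=\E(\G)$.
By \cite[Lemma 3.1]{KS}, the left side is at most $(pT_kT_l)^{1/(2kl)}t^{1-1/k-1/l}$ for all positive integers $k,l$.
Take $(k,l)=(2,2)$ and $(k,l)=(2,3)$.
Then use Theorem \ref{t:main} and the bound $T_3\ll t^4\log t$, which is proved in \cite{MRSS} for $t\le\sqrt p$.
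\end{proof}

\begin{remark}
    The exponent $17/7$ is the fixed point of the recursion (\ref{f:recursion}), and we have no reason to think it is sharp.
    Going below $7/3$ would be a different matter.
    We have $\E(\G)\ge t^4/|\G-\G|$ and $\E(\G)\ge t\max_{x\ne0}(\G\circ\G)^2(x)$.
    So such a bound would improve both the estimate $|\G-\G|\gtrsim t^{5/3}$ of \cite{SV} and the estimate $(\G\circ\G)(x)\ll t^{2/3}$, $x\ne0$, of Garcia and Voloch \cite{GV}.
\end{remark}

\end{document}
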